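\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title{The optimal volume bound for the 4-canonical birationality of threefolds with $p_g\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\Bp}{{\mathbf B}_+}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
M. Chen and D.-Q. Zhang characterized the minimal threefolds of general type with $p_g\ge 5$ whose 4-canonical map $\varphi_4$ is not birational. We prove their theorem under the weaker hypothesis $p_g\ge 2$ and $K^3>125/42$. In this range $\varphi_4$ is not birational if and only if the threefold is fibred by genus 2 curves of canonical degree 1, if and only if it is fibred by $(1,2)$-surfaces. A hypersurface of degree 42 in $\bP(1,2,6,7,21)$ shows that $125/42$ is optimal.
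\end{abstract}
\maketitle
\pagestyle{myheadings}
\markboth{\hfill 4-canonical birationality\hfill}{\hfill The optimal volume bound\hfill}

\section{\bf Introduction}

All varieties are complex and projective. A {\it $(1,2)$-surface} is a surface of general type whose minimal model has $K^2=1$ and $p_g=2$.

By Bombieri \cite{Bom}, these are the only surfaces of general type whose 4-canonical map is not birational. So a threefold fibred by them never has a birational 4-canonical map $\varphi_4$, and one wants to know when there is no other obstruction. Our starting point is the following theorem.

\begin{thm}[M. Chen and D.-Q. Zhang \cite{CZ}]\label{CZ}
Let $X$ be a minimal threefold of general type with $p_g(X)\ge5$. Then $\deg\varphi_4\le2$, with equality exactly when $X$ is birationally fibred by curves of genus $2$ and canonical degree $1$. Such a fibration is unique.
\end{thm}

\begin{setup}{\bf Known works.}
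M. Chen and Y. Hu \cite{CH} showed that, for $p_g\ge5$, these curves come from a pencil of $(1,2)$-surfaces. M. Chen and Q. Zhang \cite{CZ2} treated $p_g=4$, where further cases appear. The closest work to ours is that of M. Chen \cite{C}. He proved the criterion by curves of genus 2 for $p_g=4$, $3$, $2$ when $K_X^3>28$, $180$, $855$ respectively. For threefolds of very large volume and any $p_g$, see Di Biagio \cite{DB} and J. Xu \cite{Xu}.
\end{setup}

We find the exact threshold for the class of all threefolds with $p_g\ge2$.

\begin{thm}\label{main}
Let $X$ be a minimal threefold of general type with $p_g(X)\ge2$ and $K_X^3>\frac{125}{42}$. Then:
\begin{itemize}
\item[(i)] $\varphi_4$ is generically finite of degree at most $2$.
\item[(ii)] The following are equivalent:
\begin{itemize}
\item[(a)] $\varphi_4$ is {\bf not} birational;
\item[(b)] $X$ is birationally fibred by $(1,2)$-surfaces;
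\item[(c)] $X$ is birationally fibred by curves of genus $2$ and canonical degree $1$.
\end{itemize}
\item[(iii)] The fibration in {\rm (c)} is birationally unique. It consists of the canonical curves of the surfaces in {\rm (b)}.
\end{itemize}
\end{thm}

The bound is optimal. Example \ref{X42} has $p_g=3$ and $K^3=\frac{125}{42}=2.976\ldots$, and it satisfies (a) but neither (b) nor (c). The Noether inequality $K_X^3\ge\frac43p_g-\frac{10}3$ (see \cite{CHJ}) gives $K_X^3>3$ when $p_g\ge5$. Hence Theorem \ref{main} contains Theorem \ref{CZ} and the theorem of \cite{CH}. We do not know whether it holds for $p_g\le1$.

The main tool, Lemma \ref{lattice}, recasts the lifting theorem \cite[Theorem 3.6]{CZ} in terms of the convex bodies of \cite{LM}; see \cite{KL} for earlier uses of these bodies in the study of adjoint series. Using the volume to improve the restriction to a fibre is an idea of \cite{C}, and we apply Kawamata's extension theorem as in \cite{CZ2}. In Section 4 we derive a genus 2 fibration from (a). In Section 5 we use the classical apolar pairing of binary forms to pass to its base, and obtain (b).

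\section{\bf Notation and the set up}

A minimal threefold $X$ has $\bQ$-factorial terminal singularities and nef $K_X$. We assume $X$ is of general type and put $V=K_X^3$. Let $Y$ be a smooth model, blown up whenever a map has to be a morphism, and let $K=K_Y$. If $S$ is a surface of general type, $K_{S_0}$ is the canonical class of its minimal model $S_0$, or any pull-back of it. We write $\Bp$ for the augmented base locus, $\JJ$ for multiplier ideals, and $a_+=\max\{a,0\}$.

\begin{defn}
$X$ is {\it birationally fibred} by curves or surfaces of a given kind if some $Y$ has a fibration whose general fibre is of that kind. For a fibration by curves, the {\it canonical degree} is the degree of the pull-back of $K_X$ on a general fibre.
\end{defn}

\begin{setup}{\bf Three facts.} Let $S\subset Y$ be a smooth irreducible surface.

(F1) If $S$ is of general type, then $H^0(m(K+S))\to H^0(mK_S)$ is onto for $m\ge2$. This is \cite[Theorem A]{Ka}, whose hypothesis is $S\not\subset\Bp(K+S)$. The hypothesis holds because $S$ is not contracted on the way to the log canonical model of $(Y,S)$: at each step $K+S$ restricts to the big divisor $K_S+\mathrm{Diff}$.

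(F2) If $S$ is of general type and not a $(1,2)$-surface, then $K_{S_0}\cdot C\ge2$ for every curve $C$ through a very general point \cite[\S2]{CC}.

(F3) If $S$ passes through a very general point of $Y$, then it is of general type and $K_{S_0}\cdot C\ge K_X\cdot C$ for every moving curve $C$ on $S$. This is adjunction on a covering family.
\end{setup}

\begin{setup}{\bf Restriction to a fibre.}\label{fibre}
Let $F$ be a very general fibre of a fibration of $Y$ over a curve. Put $\tau=\sup\{s: K-sF\text{ is big}\}$. For rational $s\ge-1$ set
$$\DD(s)=\{D|_F:\ 0\le D\sim_\bQ K-sF,\ F\not\subset\operatorname{Supp}D\}.$$
For $s<\tau$ we have $F\not\subset\Bp(K-sF)$, as $F$ is semiample. Resolve the base locus of $|m(K-sF)|\big|_F$ and divide the moving part by $m$. This gives an increasing system of nef classes on models of $F$. We denote it by $P(s)$ and take all its intersection numbers in the limit over divisible $m$. The Hodge index inequality passes to this limit.

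By (F1), $P(-1)=K_{F_0}$. For nef $A$, the function $A\cdot P(s)$ is concave and non-increasing. The number $w(s)=P(s)^2$ is the volume of the restricted series \cite{ELMNP}, and by \cite[\S4]{LM}
\begin{equation}\label{slice}
V=3\int_0^\tau w(s)\,ds.
\end{equation}
\end{setup}

\begin{setup}{\bf The body of a flag.}\label{body}
Let $S\subset Y$ be a smooth surface of general type and $C\subset S$ an irreducible curve. Let $a\ge-m$ and $b\ge0$. Restrict the sections of $mK-aS$ to $S$, keep those divisible by $bC$, divide, and restrict to the normalization $\tilde C$. Call the resulting space of {\it leading coefficients} $U_m(a,b)$.

Let $\Delta=\Delta(S,C)$ be the closure of the set of points $(s,t,r)=\frac1m(a,b,d)$ such that $U_m(a,b)\ne0$ and $d\ge0$ is at most the degree of its moving part. It is compact and convex. Since the dimension of a series on a curve exceeds its moving degree by at most 1,
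\begin{equation}\label{volume}
V\le6\vol(\Delta\cap\{s\ge0\}).
\end{equation}

The projection $\Sigma$ of $\Delta$ to the $(t,r)$-plane is given by $0\le r\le\psi(t)$, where $\psi(t)$ is the degree on $C$ of the positive part of $K_S-tC$. Its area is $\frac12K_{S_0}^2$ \cite[\S6]{LM}. By (F1), $\{-1\}\times\Sigma\subset\Delta$. Thus
$$\Delta=\{-1\le s\le u(t,r)\},\qquad V\le6\int_\Sigma u_+$$
for a concave function $u\ge-1$ on $\Sigma$.

A rational interior point $(s,t,r)$ of $\Delta$ is a rational convex combination of points of the defining set. One of these may be taken from a decomposition of a multiple of $K$ as very ample plus effective. So for large divisible $m$ the series $U_m(ms,mt)$, and the series on $S$ that cuts it out, are birational. Moreover its moving degree and its dimension both exceed $mr$.

We need one variant. If $C$ is a component of a reduced curve $C'$, replace $bC$ by $bC'$ in the definition. This gives a convex subset of $\Delta(S,C)$, with the same spaces $U_m(a,0)$. Inequality \eqref{volume} then holds with the sum over the components of $C'$ on the right.
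\end{setup}

\section{\bf The key technical results}

\begin{lem}\label{lift}
Let $H$ be a big divisor on $Y$, and let $D\sim_\bQ H$ be effective with $S\not\subset\operatorname{Supp}D$. Every section of $K_S+H|_S$ lying in $\JJ(D|_S)$ extends to a section of $K+S+H$. If $S\not\subset\Bp(H)$, it is enough that $D\equiv H$.
\end{lem}
\begin{proof}
We may take $D$ general in $\frac1l|lH|$ with $l$ divisible, since this enlarges the ideal. On a log resolution $Y'$ write the pull-back of $H$ as $M+E$, where $lE$ is the fixed part. Then $M$ is nef and big. By Kawamata--Viehweg vanishing, $H^0(K_{Y'}+S'+\roundup M)$ maps onto $H^0(K_{S'}+\roundup M|_{S'})$, which is the space in question. For the last statement, mix $D$ with a small multiple of a decomposition of $H$ as ample plus effective.
\end{proof}

\begin{lem}\label{lattice}
Suppose that $\frac1m(a,b,d)$ is an interior point of $\Delta(S,C)$, with $a,b,d$ integers. Then $U_{m+1}(a-1,b-1)$ contains, up to a fixed divisor, a complete series $|K_{\tilde C}+L|$ with $\deg L>d$. This series is non-empty and free, as $d\ge1$.
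\end{lem}
\begin{proof}
The divisor $H=mK-aS$ is big. For divisible $l$, consider the subsystem of $|l(H|_S-bC)|$ which cuts out $U_{lm}(la,lb)$. Let $\mu:S'\to S$ be a log resolution of it and of $C$, and write $\mu^*(H|_S-bC)=M+E$ with $lE$ the fixed part. By \ref{body}, $M$ is nef and big and $M\cdot\tilde C>d$. Vanishing gives a surjection
$$H^0(K_{S'}+\tilde C+\roundup M)\longrightarrow H^0(K_{\tilde C}+L),\qquad L=\roundup M|_{\tilde C}.$$
It remains to extend the sections on the left to $Y$.

Let $D\sim_\bQ H$ correspond to a general member of the subsystem. As the point is interior, there is an effective $D_-\sim_\bQ H$ with $\ord_C(D_-|_S)<b$. We may assume that $\mu$ resolves $D_-|_S$ too. For small $\varepsilon>0$,
$$\lfloor\mu^*((1-\varepsilon)D+\varepsilon D_-)|_S\rfloor\le b\mu^*C+\lfloor E\rfloor-\tilde C.$$
So Lemma \ref{lift} applies to $(1-\varepsilon)D+\varepsilon D_-$.
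\end{proof}

If a point is not interior, a plane separates it from $\Delta$. The next lemma turns this into a bound for $V$.

\begin{lem}\label{convex}
{\rm(1)} Let $\ell$ be an affine function on a triangle $T$. If its values at the vertices lie in $[-1,\frac52]$ and have sum at most $1$, then $6\int_T\ell_+\le\frac{125}{42}\operatorname{area}T$.

{\rm(2)} If $\Delta$ lies under the plane $r=\lambda-\alpha s-\beta t$ with $\alpha,\beta>0$, then
$$V\le Q(\lambda,\alpha,\beta):=6\int_{s,t\ge0}(\lambda-\alpha s-\beta t)_+=\frac{\lambda^3}{\alpha\beta}.$$
On a convex polygon of such planes, $Q$ is largest at a vertex.
\end{lem}
\begin{proof}
The integral of $\ell_+$ over a fixed region is a convex function of $\ell$. With \eqref{volume} this gives (2). It also reduces (1) to the vertex values $(\frac52,-\frac12,-1)$. For vertex values $l_0>0\ge l_1,l_2$ one has
$$6\int_T\ell_+=\frac{2\,l_0^3\operatorname{area}T}{(l_0-l_1)(l_0-l_2)},$$
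and (1) follows.
\end{proof}

\begin{lem}\label{hodge}
In {\rm\ref{fibre}} assume $\tau\ge1$. Let $A$ be $K_{F_0}$ or $P(\frac13)$, and put $g(s)=A\cdot P(s)$. Suppose that $g(s_0)\ge\kappa g(\frac13)$, where $s_0<\frac13$ and $\kappa>1$. Then
$$V\le\frac{9g(\frac13)^2}{A^2}\cdot\frac{T^3}{(3T-1)^2},\qquad T=\frac13+\frac{\frac13-s_0}{\kappa-1}.$$
\end{lem}
\begin{proof}
A supporting line of $g$ at $\frac13$ vanishes at some $T'$ with $1\le\tau\le T'\le T$. Since $w\le g^2/A^2$, formula \eqref{slice} gives the bound with $T'$ in place of $T$. This bound increases with $T'\ge1$.
\end{proof}

\section{\bf Proof of the main theorem, Part I}

In this section $p_g(X)\ge2$, $V>\frac{125}{42}$, and $\varphi_4$ is not birational. Choose a pencil in $|K|$. Let $f:Y\to B$ be its Stein factorization, $F$ a very general fibre, and $k=K_{F_0}^2$. The member of the pencil containing $F$ gives a canonical divisor $Z$ of $F$ with $Z\in\DD(1)$. In particular $\tau\ge1$ and $p_g(F)>0$.

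The map $\varphi_4$ separates general fibres $F$ and $F'$. Indeed, if the pencil does not, then $H=3K-F-F'$ is big and has a member not containing $F$. Lemma \ref{lift} then gives a section of $4K-F'$ which is non-zero on $F$. So $F$ contains two distinct very general points $p,q$ with the same image under $\varphi_4$.

We say that a section of $4K_F$ {\it lifts} if it extends to $4K$. By Lemma \ref{lift}, it does so when it lies in $\JJ(3D)$ for some $D\in\DD(\frac13)$.

\begin{thm}\label{partI}
Suppose that $F$ is not a $(1,2)$-surface. Then $B=\bP^1$, and $f$ factors through a genus $2$ fibration $h:Y\to W$. If $C\subset F$ is a very general fibre of $h$, then $\varphi_4|_C$ is not birational, and $\Delta(F,C)$ lies under a plane $r=\lambda-\alpha s-\beta t$. Here $\lambda<\frac43$, and $(\lambda,\alpha,\beta)$ belongs to the triangle with vertices
\begin{equation}\label{triangle}
(1,1,0),\qquad(\tfrac76,\tfrac56,\tfrac23),\qquad(\tfrac43,\tfrac43,\tfrac23).
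\end{equation}
\end{thm}

We begin with the small values of $k$.

\begin{setup}{\bf The case $k=1$ does not occur.}
Here $p_g(F)=1$. By Catanese \cite{Cat}, the canonical model $\bar F\subset\bP(1,2,2,3,3)$ has equations
\begin{equation}\label{cat}
z_1^2+xz_2l_1+c_1=0,\qquad z_2^2+xz_1l_2+c_2=0,
\end{equation}
where the $l_i$ are linear forms and the $c_i$ cubic forms in $x^2,y_1,y_2$. We push all divisors to $\bar F$, so that $Z=\{x=0\}$.

The binary cubics $c_i|_{x=0}$ have no common root, because large odd multiples of $K_{\bar F}$ are free. The singular points of the integral curve $Z$ come from their multiple roots. So there are at most two, each a node or an ordinary cusp. Away from the cusps, $(\bar F,Z)$ is log canonical.

Let $o$ be a cusp, coming from $c_1$ say. Near $o$ the surface is given by the first equation in coordinates $x,y,z_1$, with $z_2$ a unit and $c_1|_{x=0}=y^3$. Suppose that $o$ is not smooth, $A_1$ or $A_2$. Then $l_1$ is a multiple of $x^2$ and the cubic terms are $y^3+ex^2y+e'x^3$, where $e'=0$ only if $l_1=0$. If $l_1\ne0$, this cubic is not a cube and $o$ has type $D_n$. If $l_1=0$, the equation is even in $x$ and $o$ has type $D_4$ or $E_6$.

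{\bf Step 1: local inequalities.} Let $v$ be a valuation centred at $o$, with log discrepancy $A(v)$ on $\bar F$. Put $\varepsilon=\frac n4-1$ for type $D_n$ with $n\ge5$, and $\varepsilon=\frac13$ for the other types. On the minimal resolution, the total transform of $Z$ is locally a Kodaira fibre of type $II$, $III$, $IV$, $I^*_{n-4}$ or $IV^*$. Hence $v(Z)\le3A(v)$, and $v(Z)\le2A(v)$ in type $D_n$. We claim that for effective $D'$ not containing $Z$,
\begin{equation}\label{local}
v(D')\le(D'\cdot Z)_o\,\big(A(v)+\varepsilon v(Z)\big).
\end{equation}

Scale so that $(D'\cdot Z)_o=1$. Let $E_i$ be the exceptional curves over $o$ and $m_i$ their multiplicities in the fibre. Write the pull-back of $D'$ as $\tilde D+\sum a_iE_i$ and put $d_i=\tilde D\cdot E_i$. Then $\sum m_id_i\le1$, and $(a_i)$ is the image of $(d_i)$ under the inverse Cartan matrix.

It suffices that $\tilde D+\sum(a_i-\varepsilon m_i)_+E_i$ be log canonical over $o$. By inversion of adjunction this holds if $a_j\le1+\varepsilon m_j$ for all $j$, and each adjacent pair can be ordered so that $d_i+a_j\le1+\varepsilon m_j$. In types $D$ and $E$ let $E_i$ be the curve nearer to the branch vertex. The inverse Cartan matrices give the following bounds, which prove \eqref{local}.
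\begin{itemize}
\item $A_1$: $a_1\le\frac12$. \quad $A_2$: $d_i+a_j\le\frac43$ in both orders.
\item $E_6$: $a_j\le2$ at the centre. Also $d_i+a_j\le\frac43,\frac53,\frac43$ when $E_j$ is the end of a long arm, the middle of a long arm, or the short arm.
\item $D_n$, with chain $E_1,\dots,E_{n-2}$: $a_{n-2}\le\frac{n-2}2$, $d_{j+1}+a_j\le\frac{j+1}2$ for $j\le n-3$, and $d_{n-2}+a_j\le\frac n4$ for $j=n-1,n$.
\end{itemize}

{\bf Step 2: bad valuations.} Put $\sigma_v(s)=\inf\{v(D):D\in\DD(s)\}$. This function is convex, with $\sigma_v(-1)=0$ and $\sigma_v(1)\le v(Z)$. So $3\sigma_v(\frac13)\le2v(Z)$. Jumping numbers of graded sequences of ideals are computed by valuations \cite[Theorem A]{JM}. Therefore a section $\zeta$ lifts if $A(v)+v(\zeta)>3\sigma_v(\frac13)$ for all non-trivial real valuations $v$. In particular $x^2H^0(2K_F)$ lifts.

Call $v$ {\it bad} if $3\sigma_v(\frac13)\ge A(v)+v(Z)$. Then $A(v)\le v(Z)$. Bad valuations exist, since otherwise the birational series $xH^0(3K_F)$ would lift.

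A bad $v$ is centred at a cusp. If not, then $A(v)=v(Z)$ and $\JJ(\bar F,\frac12Z)$ is trivial at the centre of $v$. For $m\gg0$ this ideal contains a section of $(m+1)K_{\bar F}$ with $v=0$. Apply Lemma \ref{lift} and (F1) to
$$H=\tfrac12(K-F)+(m-\tfrac12)(K+F).$$
The section extends to $(m+1)K+mF$, so $\sigma_v(-\frac m{m+1})=0$. By convexity $3\sigma_v(\frac13)<2v(Z)$, a contradiction.

{\bf Step 3: the volume.} Let $v$ be bad and centred at $o$. A supporting line of $\sigma_v$ at $\frac13$ and Step 1 give, for every $D=tZ+D'\in\DD(s)$ with $Z\not\subset D'$,
\begin{equation}\label{cut}
\tfrac13+\rho(s-\tfrac13)\le\frac{v(D)}{A(v)+v(Z)}\le\theta t+c\,(D'\cdot Z)_o .
\end{equation}
Here $\rho\ge\frac14$ because $\sigma_v(-1)=0$. We may take $(\theta,c)=(\frac23,\frac n6)$ in type $D_n$ with $n\ge5$, and $(\theta,c)=(\frac34,\frac23)$ otherwise.

For the flag $(F,Z)$, the region $\Sigma$ is the triangle $t,r\ge0$, $t+r\le1$. The moving degree on $Z$ is at most $1-t$ minus the degree of the base points. So \eqref{cut} gives
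$$u(t,r)\le\tfrac13+\tfrac1\rho\big(\theta t+c(1-t-r)-\tfrac13\big).$$
Suppose $\{\theta,c\}=\{\frac34,\frac23\}$. The resulting bound for $V$ is convex in $\frac1\rho\in[0,4]$. It equals $1$ at $0$. At $4$ the vertex values are $2,\frac53,-1$, and it equals $\frac{67}{24}<\frac{125}{42}$. Hence every bad valuation is centred at a point $D_n$ with $n\ge5$.

Suppose there are two such centres, of types $D_{n_1}$ and $D_{n_2}$. Then $n_1+n_2\le h^{1,1}(F_0)-1=18$. Divide each inequality \eqref{cut} by its $c$ and add. We get a bound for $u$ of the same form, with $\theta=\frac23$ and $c=(\frac6{n_1}+\frac6{n_2})^{-1}\le\frac34$. This is again impossible.

So there is a single centre $o$, say with $z_1(o)=0$, and $l_1\ne0$. The projection to the $(x,y)$-plane has Jacobian $J\equiv2z_1\bmod x$, and $A(v)+v(J)\ge v(x)+v(y)$. Hence $A(v)+v(z_1)>v(x)$ for all $v$ centred at $o$, and $xz_1$ lifts. The function field of $\varphi_4(F)$ now contains $y_1/x^2$, $y_2/x^2$ and $z_1/x^3$. By \eqref{cat} it contains $z_2/x^3$. So $\varphi_4|_F$ is birational, a contradiction.
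\end{setup}

\begin{claim}\label{k2}
If $k=2$, then $K_{F_0}\cdot P(0)\ge\frac74$.
\end{claim}
\begin{proof}
Let $R$ run over the components of $Z$ with $\kappa_R=K_{F_0}\cdot R>0$. Up to contracted curves, $Z$ is $2R$, $R$ or $R+R'$. Let $\gamma_R$ be the infimum of $\ord_R$ on $\DD(0)$. Since $\DD(0)\supset\frac12Z+\frac12\DD(-1)$, we have $K_{F_0}\cdot P(0)=2-\sum\gamma_R\kappa_R$. For the flag $(F,R)$, Lemma \ref{lattice} gives the following implications at interior points of $\Sigma$:
\begin{gather}
u(\tfrac1m,\tfrac1m)>\tfrac am>-1\ \Longrightarrow\ u(0,0)\ge\tfrac{a-1}{m+1},\label{up}\\
u(\tfrac13,\tfrac d3)>\tfrac13\ \Longrightarrow\ \gamma_R=0\quad(d=1,2),\qquad
u(\tfrac23,\tfrac13)>\tfrac13\ \Longrightarrow\ \gamma_R\le\tfrac14.\label{gamma}
\end{gather}

{\bf Case 1}: $Z=2R$. Then $\Sigma$ is the triangle $T$ with vertices $(2,0)$, $(0,0)$, $(0,1)$, and $u(2,0)\ge1$. Let $l_0,l_1,l_2$ be the values at these vertices of an affine function $\ell\ge u$. They satisfy $l_0\ge1$ and $l_i\ge-1$. As $V>\frac{125}{42}$, they cannot satisfy the hypothesis of Lemma \ref{convex}(1). We use this three times, with $\ell$ touching $u$ at the point named.
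\begin{itemize}
\item If $u(\frac12,\frac12)\le-\frac12$, then $(l_0,l_1,l_2)=(1,-1,-1)$, which is excluded. So $u(0,0)\ge-\frac23$ by \eqref{up}.
\item If $u(\frac13,\frac13)\le-\frac13$, then $l_0+3l_1+2l_2\le-2$. With $l_1\ge-\frac23$ this gives $l_i\le2$ and $\sum l_i\le\frac13$, which is excluded. So $u(0,0)\ge-\frac12$.
\item If $u(\frac23,\frac13)\le\frac13$, then $\sum l_i\le1$. With $l_1\ge-\frac12$ this gives $l_i\le\frac52$, which is excluded. So $\gamma_R\le\frac14$, as required.
\end{itemize}

{\bf Case 2}: $Z=R$ or $R+R'$. First use the variant in \ref{body} for the curve $\sum R$. The body of $R$ lies over the triangle $T_R$ with vertices $(1,0)$, $(0,0)$, $(0,\kappa_R)$, and $u(1,0)\ge1$. By concavity $u(\frac13,\frac13)\ge-\frac13$, so \eqref{up} gives $u(0,0)\ge-\frac34$. Then $u(\frac13,\frac13)>-\frac13$, and so $u(0,0)\ge-\frac12$.

If $\gamma_R>0$, then $u\le\frac13$ at the centroid of $T_R$ by \eqref{gamma}. As in Case 1,
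\begin{equation}\label{half}
6\int_{T_R}u_+\le\tfrac{125}{84}\kappa_R .
\end{equation}
Since $\sum\kappa_R=2$, some $\gamma_R$ vanishes. It remains to exclude $Z=R+R'$ with $\gamma_{R'}=0$ and $\gamma_R>\frac14$.

For this use the ordinary body $\Delta(F,R)$, for which $u(0,0)\ge-\frac12$ and \eqref{half} hold by the same proof. Here $\Sigma\supset T_R$ has area $1$ and $\psi(0)=1$. So $(\frac23,\frac13)$ is interior to $\Sigma$, and $u\le\frac13$ there. This point lies on the segment from $(1,0)$, where $u\ge1$, to $(0,1)$, where $u\ge-1$. Hence an affine function touching $u$ at it has the form
$$\ell_a=1-2r+a(t+r-1),\qquad a\le\tfrac32.$$

Compare $\Sigma$ with the triangle $T$ of Case 1. The areas are equal, and $\psi(t)-(1-\frac t2)$ is concave and vanishes at $0$. So every point of $\Sigma\setminus T$ has smaller $t$ and larger $r$ than every point of $T\setminus\Sigma$. For $0\le a\le\frac32$ it follows that
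$$V\le6\int_\Sigma(\ell_a)_+\le6\int_T(\ell_a)_+\le\tfrac{125}{42}.$$
For $a<0$ we have $u\le\ell_0$ on $\Sigma\setminus T_R$. The same comparison and \eqref{half} give
$$V\le\tfrac{125}{84}+6\int_{T\setminus T_R}(\ell_0)_+=\tfrac{125}{84}+\tfrac54<\tfrac{125}{42}.$$
Both are contradictions.
\end{proof}

\begin{claim}\label{big}
If $k\ge2$, then $9w(\frac13)>\frac{169}{21}>8$.
\end{claim}
\begin{proof}
Suppose not, and put $e=K_{F_0}\cdot P(\frac13)$. If $e\ge\frac{21}{13}w(\frac13)$, apply Lemma \ref{hodge} with $A=P(\frac13)$ and $s_0=-1$. It gives $T=\frac52$ and $V\le\frac{125}{42}$.

So $e<\frac{21}{13}w(\frac13)\le\frac{13}9$. As $e^2\ge kw(\frac13)$, this forces $k=2$. By Claim \ref{k2} we may apply Lemma \ref{hodge} with $A=K_{F_0}$, $s_0=0$ and $\kappa=\frac{63}{52}$. It gives $T=\frac{21}{11}$ and $V\le\frac{1029}{352}<\frac{125}{42}$.
\end{proof}

The next step adapts the proof of Reider's theorem by Ein and Lazarsfeld \cite{EL}. Put $\mathbf a=(\frac13,\frac13,\frac23)$.

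\begin{claim}\label{curve}
There is an irreducible curve $C$ through $p$ and $q$ such that $3P(\frac13)\cdot C\le4$ and $\mathbf a$ is not interior to $\Delta(F,C)$.
\end{claim}
\begin{proof}
Let $\mathcal E$ be the convex set of divisors $cD$ with $0\le c<1$ and $D\in3\DD(\frac13)$. No member of $\mathcal E$ has both of the following properties, nor both with $p$ and $q$ exchanged.
\begin{itemize}
\item[(1)] It is not plt at $p$, and its components through $p$ have coefficient at most $1$.
\item[(2)] It is not plt at $q$, or it has a component of coefficient at least $1$ which contains $q$ but not $p$.
\end{itemize}
Indeed $p,q\notin\Bp(3K-F)$, so the remaining $1-c$ supplies a small ample divisor. Using it, we can perturb such a member so that it is not klt at either point and $p$ is isolated in the non-klt locus. Nadel vanishing then gives a section which separates $p$ and $q$, and it lifts.

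For a curve $C$ through $p$ or $q$ put $n=3P(\frac13)\cdot C$. By concavity and (F2), $n\ge K_{F_0}\cdot C\ge2$. The graded series cut on $C$ by $3\DD(\frac13)$ is birational, of volume $n$. So we can impose on it any multiplicities, of sum less than $n$, at given smooth points of $C$.

By Claim \ref{big} there is $D\in3\DD(\frac13)$ of multiplicity at least $\mu>2$ at both points. Take the largest $c\le2/\mu$ such that $cD$ has coefficients at most $1$ at one of the points, say $p$. Since (1) and (2) cannot both hold, $c<2/\mu$. Thus each point lies on a component of coefficient at least $1$.

Suppose that $cD$ satisfies (2). Then it is plt at $p$. So $cD=C+\Theta$ with $C$ smooth at $p$ and $(\Theta\cdot C)_p\ge c\mu-1>2c-1$. As $n\ge2$, we can raise this number to $1$ within $\mathcal E$. That gives (1) and (2) together, which is impossible.

Hence $cD$ is plt at $q$, and its component $C$ of coefficient one there contains $p$. Exchanging the points, we see that it is plt at $p$ too. Write $cD=C+\Theta$.

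No $C+\Theta'\in\mathcal E$ with $C\not\subset\Theta'$ has $(\Theta'\cdot C)_p\ge1$ and $(\Theta'\cdot C)_q\ge1$. Otherwise the smaller of the two numbers would equal $1$ somewhere between $\Theta$ and $\Theta'$, giving (1) and (2). If $n>4$, such a $\Theta'$ is obtained by adding to $\Theta$ as above. If $\mathbf a$ is interior, such a $\Theta'$ exists by \ref{body}, since we then have a series on $C$ of volume greater than $2$. The claim follows.
\end{proof}

\begin{setup}{\bf Proof of Theorem \ref{partI}.}
Let $\Delta=\Delta(F,C)$. As $C$ passes through a very general point, it is nef on the models defining $P(\frac13)$. So $U_{3m}(m,b)$ has moving degree at most $4m$ for all $b$. By Claim \ref{big}, the slice $s=\frac13$ of $\Delta$ therefore reaches beyond $t=\frac13$. Thus $(\frac13,\frac13)$ is interior to the projection of $\Delta$ to the $(s,t)$-plane, and $\Delta$ lies under a plane $r=\lambda-\alpha s-\beta t$ through $\mathbf a$.

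Since $\Delta$ contains $(1,0,0)$ and $(-1,0,K_{F_0}\cdot C)$, we have
$$3\lambda=2+\alpha+\beta,\qquad\alpha\le\lambda,\qquad\lambda+\alpha\ge K_{F_0}\cdot C\ge2 .$$
These imply $\beta\ge0$ and $2\lambda\le2+\beta$. Counting leading coefficients in the slice gives
$$9w(\tfrac13)\le2\int_0^\infty\min\{4,\,2-\beta(t-1)\}_+\,dt .$$
The right side is $(2+\beta)^2/\beta$ for $0<\beta\le2$, and $8$ for $\beta\ge2$. So $\beta<\frac{12}7$ by Claim \ref{big}.

The planes with $\frac23\le\beta\le\frac{12}7$ form a quadrilateral with vertices
$$(\tfrac{10}7,\tfrac47,\tfrac{12}7),\quad(\tfrac{13}7,\tfrac{13}7,\tfrac{12}7),\quad(\tfrac76,\tfrac56,\tfrac23),\quad(\tfrac43,\tfrac43,\tfrac23).$$
There $Q$ equals $\frac{125}{42}$, $\frac{169}{84}$, $\frac{343}{120}$, $\frac83$. Hence $\beta<\frac23$. So the plane lies in the triangle \eqref{triangle}, with $\lambda<\frac43$ and $\alpha>\frac56$. It follows that $K_{F_0}\cdot C=2$ and $\tau\le\lambda/\alpha<\frac85$. An irrational pencil would give $\tau\ge2$, so $B=\bP^1$.

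On $F_0$, either $C^2=0$, or $k=2$ and $C\equiv K_{F_0}$. In the second case $\Sigma$ is a triangle of area $1$ with centroid $(\frac13,\frac23)$. Lemma \ref{convex}(1) then applies to $(\lambda-\beta t-r)/\alpha$ and gives a contradiction. So $C$ is a fibre of a genus 2 fibration of $F_0$. Since $F_0$ has only countably many fibrations and $p,q\in C$ are very general, $\varphi_4$ is not birational on its general fibre.

Finally we show that this fibration is invariant under the monodromy of $f$, so that it defines $h$. The classes defining $P(s)$ come from the systems $|m(K-sF)|$, which do not depend on the fibre. So a different conjugate fibration $C'$ would satisfy $P(s)\cdot C'=P(s)\cdot C\le\lambda-\alpha s$. The Hodge inequality for $C+C'$ and \eqref{slice} give
$$V\le\frac{2\lambda^3}{\alpha\,(C\cdot C')}.$$
If $C\cdot C'\ge2$, this is less than $\frac{128}{45}<\frac{125}{42}$. If $C\cdot C'=1$, then $F_0\cong C\times C'$ and $(-1,2,2)\in\Delta$. Then $2+2\beta\le\lambda+\alpha\le2+\beta$, so $(\lambda,\alpha,\beta)=(1,1,0)$ and $V\le2$. This proves Theorem \ref{partI}.
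\end{setup}

\section{\bf Proof of the main theorem, Part II}

\begin{setup}{\bf Coordinates.}\label{coord}
Let $h:Y\to W$ be any genus 2 fibration, of canonical degree $\xi$, and let $0\ne\omega\in H^0(K)$. Put $\Bbbk=\bC(W)$. We can write $\bC(Y)=\Bbbk(x,y)$ and $\omega=\eta\wedge dx/y$. Here $y^2$ is a polynomial in $x$ of degree $\delta\in\{5,6\}$, and $\eta$ is a rational 2-form on $W$.

A section of $mK$ has the form $(g_0+g_1y)\omega^m$ with $g_i\in\Bbbk[x]$. By the hyperelliptic involution, both summands are sections. On a general fibre, the divisor $K_{Y/X}$ is invariant under this involution, has degree $2-\xi$, and is contained in the divisor of $\omega$. So $g_0+g_1y$ has polar degree at most $m\xi$, and
\begin{equation}\label{deg}
2\deg g_0\le m\xi,\qquad2\deg g_1+\delta\le m\xi .
\end{equation}
\end{setup}

\begin{setup}{\bf Assumption.}\label{suppose}
Up to \ref{contra} we keep the hypotheses of Section 4 and suppose that $X$ is not birationally fibred by $(1,2)$-surfaces. We take $h$, $C$ and $\Delta=\Delta(F,C)$ from Theorem \ref{partI}. Since $(0,0,\xi)\in\Delta$, we have $\xi<\frac43$. Put $\nu=\frac{24}{25}$.
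\end{setup}

\begin{claim}\label{76}
We have $(0,\nu,0)\in\Delta$ and $\xi\ge\frac76$.
\end{claim}
\begin{proof}
If $(0,\nu,0)\notin\Delta$, then $t\le\nu$ on $\Delta\cap\{s\ge0\}$. Take the integral in Lemma \ref{convex}(2) over this strip only. At the vertices \eqref{triangle} it is at most $3\nu$, $\frac{343}{120}$, $\frac83$. All three are less than $\frac{125}{42}$, a contradiction.

Next, $(\frac14,\frac12,\frac12)$ is interior to $\Delta$. Otherwise $\Delta$ lies under a plane with
$$4\lambda=2+\alpha+2\beta,\qquad2-\lambda\le\alpha\le\lambda,\qquad\nu\beta\le\lambda .$$
These planes form a triangle with vertices $(1,1,\frac12)$, $(\frac{48}{35},\frac{22}{35},\frac{10}7)$, $(\frac{24}{11},\frac{24}{11},\frac{25}{11})$, and $Q<2.9$ at each.

By Lemma \ref{lattice}, $U_5(0,1)$ contains a very ample series. So some non-zero section $g_1y\omega^5$ vanishes on $C$. By \eqref{deg}, all sections of this form have $g_1\in\Bbbk$. As $C$ is very general, there are two independent ones. Let $G$ be a general fibre of the Stein factorization of their pencil. It is a union of fibres of $h$, and some section $\zeta=g_1y\omega^5\neq0$ vanishes on it.

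By assumption $G$ is not a $(1,2)$-surface. By (F2), $|mK_G|$ has no base point on a general fibre of $h|_G$ for large $m$. So (F1) gives $\zeta'\in H^0(m(K+G))$ such that $\zeta'/\omega^m$ has polar degree $2m$ on the general fibre of $h$. Then $\zeta'\zeta^m\in H^0(6mK)$ has polar degree $(2+\delta)m$. Hence $6\xi\ge7$.
\end{proof}

We now pass to the surface $W$. By flattening, we may assume that $W$ is smooth and that every divisor which $h$ maps to a point is exceptional over a fixed smooth model of $X$. Such divisors impose no condition on pluricanonical forms. Define a $\bQ$-divisor $N=\sum n_\Theta\Theta$ on $W$ by
$$n_\Theta=\min_T\frac{1+\ord_T(y\omega^4)}{e_T}-1-\ord_\Theta\eta .$$
Here $T$ runs over the prime divisors of $Y$ dominating the prime divisor $\Theta$, and $e_T=\ord_Th^*\Theta$.

\begin{claim}\label{empty}
$H^0(W,K_W+\roundup N)=0$.
\end{claim}
\begin{proof}
If $g\eta$ is a non-zero section, then $\ord_T(gy\omega^4)>-1$ for every such $T$. So $gy\omega^4\in H^0(4K)$.

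The simplex with vertices $0$, $(1,0,0)$, $(0,\nu,0)$, $(0,0,\frac76)$ lies in $\Delta$ and has $(\frac13,\frac13,\frac13)$ in its interior. By Lemma \ref{lattice}, $|4K|$ cuts on $C$ a series containing $|K_C+L|$ with $\deg L\ge2$. Hence the function field of $\varphi_4(C)$ contains $x$. The sections $\omega^4$ and $gy\omega^4$ show that it contains $y$. This contradicts Theorem \ref{partI}.
\end{proof}

\begin{lem}\label{apolar}
Let $o=h(C)$, and let $\Gamma\subset W$ be an irreducible curve through $o$ which is smooth there. Let $\Pi$ be the Okounkov body of $N$ for the flag $(\Gamma,o)$. Let $G$ be the surface over $\Gamma$ containing $C$, made smooth by blowing up away from $C$. If $s\ge0$ and $(s,t,\frac23)$ is interior to $\Delta(G,C)$, then $(3s,3t)\in\Pi$.
\end{lem}
\begin{proof}
For polynomials of degree at most $2m$ in $x$, consider the apolar pairing
$$\langle g_1,g_2\rangle=\sum_{i=0}^{2m}(-1)^ig_1^{(i)}g_2^{(2m-i)} .$$
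Its derivative telescopes to zero, so it is a constant. It is non-degenerate, as it pairs $x^i$ with $x^{2m-i}$.

Let $g_1\omega^{3m}$ and $g_2\omega^{3m}$ be sections of $3mK$ with $g_i\in\Bbbk[x]$. By \eqref{deg} and $\xi<\frac43$, their pairing is defined. We show that it lies in $H^0(W,\lfloor2mN\rfloor)$.

Fix $T$ over $\Theta$ and put $v=\ord_T/e_T$. The residue field of $v$ on $\Bbbk(x)$ is transcendental over $\bC(\Theta)$. So, after a finite extension of $\Bbbk$, it is a Gauss valuation. That is, for some coordinate $x'=(x-b)/c$, the value of a polynomial in $x'$ is the least value of its coefficients. The coefficients of $g_i$ in $x'$ thus have value at least $-3mv(\omega)$, and therefore
$$v\langle g_1,g_2\rangle\ge-2m\big(v(c)+3v(\omega)\big).$$
For a form of top degree, $1+\ord$ is multiplied by the ramification index under a finite extension. Hence
$$\frac{1+\ord_T(\eta\wedge dx)}{e_T}=1+\ord_\Theta\eta+v(c).$$
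As $y\omega^4=(\eta\wedge dx)\,\omega^3$, the minimum over $T$ of $v(c)+3v(\omega)$ is $n_\Theta$. This proves the assertion.

We may assume that $s$ and $t$ are rational. By \ref{body}, for large divisible $m$ the series $U_{3m}(3ms,3mt)$ is birational, of dimension at least $(2+\varepsilon)m$ for a fixed $\varepsilon>0$. It is stable under the hyperelliptic involution. Multiplication by a fixed anti-invariant element shows that the two eigenspaces have asymptotically equal dimensions.

So the leading coefficients of the sections $g\omega^{3m}$, $g\in\Bbbk[x]$, span a space of dimension greater than $m+1$ among the polynomials of degree at most $2m$. Such a space is not isotropic. Choose $g_1,g_2$ whose leading coefficients have non-zero pairing. Since $o\notin\operatorname{Supp}N$, the section $\langle g_1,g_2\rangle$ has valuation vector $(6ms,6mt)$. Dividing by $2m$ gives the lemma.
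\end{proof}

\begin{claim}\label{volN}
$\vol(N)>4$.
\end{claim}
\begin{proof}
Let $\frac12\rho(r)^2$ be the area of the slice of $\Delta\cap\{s\ge0\}$ at height $r$. The function $\rho$ is defined on an interval $[0,\xi']$ with $\frac76\le\xi'\le\frac43$. It is non-increasing, and concave by Brunn--Minkowski.

If $\vol(N)\le4$, Lemma \ref{apolar} for $G=F$ gives $\rho(\frac23)\le\frac23$. So $\rho$ lies under a non-increasing line through $(\frac23,\frac23)$ which is non-negative at $\xi'$. The two extreme lines give
$$V\le3\int\rho^2\le\max\Big\{\frac{4\xi'}3,\ \frac{4\xi'^3}{(3\xi'-2)^2}\Big\}\le\frac{686}{243}<\frac{125}{42},$$
a contradiction.
\end{proof}

\begin{setup}{\bf Assumption \ref{suppose} is impossible.}\label{contra}
By Claim \ref{volN} there is an effective $\bQ$-divisor $D$ of multiplicity $2$ at the very general point $o$, with $N-D$ ample. If all its components through $o$ had coefficient at most $1$, a perturbation and Nadel vanishing would contradict Claim \ref{empty}. So a component $\Gamma$ through $o$ has coefficient $\sigma>1$. It is smooth at $o$. Take $\Pi$ and $G$ as in Lemma \ref{apolar}.

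No negative curve passes through $o$. So $\Pi$ is given by $0\le t\le N_s\cdot\Gamma$, where $N_s$ is the positive part of $N-s\Gamma$ \cite[\S6]{LM}. In particular $(\sigma,2-\sigma)\in\Pi$. Also $N_1\cdot\Gamma\le1$. Otherwise, on a log resolution, $K_{\tilde\Gamma}+\roundup{N_1}|_{\tilde\Gamma}$ would have a section, and vanishing would extend it to a section of $K_W+\roundup N$.

Thus $(1,1)$ is not interior to $\Pi$. By convexity, no point of the segment from $(1,1)$ to $(0,2)$ is interior. By Lemma \ref{apolar}, the segment from $\mathbf a$ to $(0,\frac23,\frac23)$ misses the interior of $\Delta(G,C)$.

The body $\Delta(G,C)$ contains $(0,0,\xi)$. It contains $(-1,0,2)$ by (F1) and (F3), as $\xi>1$. It contains $(0,\nu,0)$: if $G=F$ this is Claim \ref{76}, and otherwise a canonical divisor contains $F\supset C$ but not $G$. So a plane separating the body from the segment is not vertical, and its coefficients satisfy
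$$\lambda\ge\tfrac76,\quad\alpha\ge2-\lambda,\quad\nu\beta\le\lambda,\quad2\beta\ge3\lambda-2,\quad\alpha+\beta\ge3\lambda-2 .$$

If $\lambda\le\frac65$, then $\alpha\beta\ge\frac12(2-\lambda)(3\lambda-2)\ge\frac58$, and $V\le Q<2.8$.

If $\lambda\ge\frac65$, we can decrease $\alpha$ and $\beta$, keeping all five inequalities, until the last is an equality. The plane then lies in the triangle with vertices
$$(\tfrac65,\tfrac45,\tfrac45),\qquad(\tfrac{96}{71},\tfrac{46}{71},\tfrac{100}{71}),\qquad(\tfrac{24}{11},\tfrac{25}{11},\tfrac{25}{11}).$$
At each of them $Q<2.8$. Both cases contradict $V>\frac{125}{42}$.
\end{setup}

\begin{setup}{\bf Conclusion to the main theorem.}
We have proved that (a) implies (b). If (c) holds, then \eqref{deg} gives $g_1=0$ for $m=4$, so (a) holds.

Assume (b). Let $G$ be a very general $(1,2)$-fibre and $C$ a general member of the moving part of $|K_G|$. It has genus 2. We use \ref{fibre} for $G$ and \ref{body} for the flag $(G,C)$. Here $\Sigma$ is the triangle $t,r\ge0$, $t+r\le1$.

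If $u(\frac13,\frac13)\le\frac23$, the extreme vertex values $(4,-1,-1)$ give $V\le\frac{64}{25}$. So $u(\frac13,\frac13)>\frac23$, and in particular $\tau>\frac23$. By Lemma \ref{lattice} at $(\frac13,\frac13,\frac13)$, the system $|4K|$ cuts on $C$ a series containing a complete free series of degree at least $4$. Hence $K_X\cdot C\ge1$, and $\varphi_4|_C$ has degree at most $2$. By (F3), $K_X\cdot C=1$. This proves (c).

For (i) it remains to separate the curves $C$. The proof of Lemma \ref{lattice} at $(\frac23,\frac13,\frac13)$ gives a non-zero section of $4K_G$ in $\JJ(D|_G)$ for some $D\sim_\bQ3K-2G$. By Lemma \ref{lift} it extends to $4K-G'$ for any other fibre $G'$. So $\varphi_4$ separates the fibres.

If $H^0(K)\to H^0(K_G)$ is injective, then it is onto, and $|K|$ separates the curves $C$ in $G$. Otherwise $\DD(1)$ contains some $Z\in|K_G|$. Then $2Z+\DD(-1)\subset3\DD(\frac13)$, so the system $2Z+|2K_G|$ lifts, and it separates these curves. This proves (i).

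For (iii), let $C'$ be the general fibre of a fibration as in (c). Since $\tau>\frac23$, we have $G\cdot C'\le1$. Equality would make $Y$ birational to the product of $C'$ and a surface, where $C'$ has canonical degree $2$. So we may take $C'\subset G$.

Suppose $K_{G_0}\cdot C'=2$. By concavity $P(s)\cdot C'\le1-s$ for $s\ge0$, so $\tau\le1$. The Hodge inequality for $K_{G_0}+C'$ gives $V\le\frac35\int_0^1(2-s)^2ds=\frac75$, which is false. So $K_{G_0}\cdot C'=1$, and the image of $C'$ in $G_0$ is numerically equivalent to $K_{G_0}$. As $G_0$ is simply connected, it is a canonical curve. Theorem \ref{main} is proved.
\end{setup}

\section{\bf Examples and open problems}

The first example shows that Theorem \ref{main} is optimal.

\begin{exmp}\label{X42}
Consider
$$X=\{w^2=x^{42}+y^{21}+z^7+t^6\}\subset\bP(1,2,6,7,21).$$
It is well formed and quasi-smooth. It has seven singular points of type $\frac12(1,1,1)$, one of type $\frac13(1,2,1)$ and two of type $\frac17(1,6,2)$, all terminal. Since $\omega_X=\mathcal O_X(5)$, it is minimal of general type, with
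$$p_g(X)=3,\qquad K_X^3=\frac{5^3\cdot42}{2\cdot6\cdot7\cdot21}=\frac{125}{42}.$$
No form of degree $20$ involves $w$, so $\varphi_4$ is not birational.

Either (b) or (c) would give a curve $C$ of genus 2 through a general point with $K_X\cdot C\le1$. On $C$ the functions $y/x^2$, $z/x^6$ and $t/x^7$ would have degree at most $\frac75$, so they would be constant. This is impossible, so neither (b) nor (c) holds.
\end{exmp}

\begin{exmp}
A second exception close to the bound is
$$X=\{w^2=x^{26}+y_1^{13}+y_2^{13}+xz^5\}\subset\bP(1,2,2,5,13).$$
It has thirteen points $\frac12(1,1,1)$ and one point $\frac15(2,3,2)$. Here $\omega_X=\mathcal O_X(3)$, $p_g(X)=3$ and $K_X^3=\frac{27}{10}$. The same argument shows that (a) holds, while (b) and (c) fail. Its canonical map is a genus 2 fibration of canonical degree $\frac65$.
\end{exmp}

\begin{setup}{\bf Open problems.}
\begin{itemize}
\item[(1)] Does Theorem \ref{main} hold, with the same constant, for $p_g(X)\le1$? Our proof uses a pencil in $|K_X|$ from the start and does not reach this case.
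\item[(2)] Suppose that $p_g(X)\ge2$ and $K_X^3=\frac{125}{42}$, and that (a) holds but (b) does not. Is the canonical model of $X$ a hypersurface of degree 42 in $\bP(1,2,6,7,21)$?
\end{itemize}
\end{setup}

\end{document}
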